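# Observability for Every Input is Necessary and Sufficient for Finite-Time State Observation of Tame Nonlinear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the nonlinear control systems whose state can be recovered exactly, in an arbitrarily short time and for every input, by a finite-dimensional observer. For tame systems, which include all polynomial and real-analytic ones, such observers exist if and only if the system is uniformly observable. No rank condition, normal form or partial differential equation is involved, and for input-affine systems the input need only be measurable. The observer has a continuous vector field, tolerates small disturbances, and has a dimension that depends only on the numbers of states, inputs and outputs. The construction also covers systems that are not uniformly observable, under an interval excitation condition. A polynomial example shows that observability over a fixed window does not suffice even for asymptotic observation.

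## 1 Problem Formulation

We consider systems
$$
\dot x=f(x,u),\qquad y=h(x,u), \tag{1}
$$
with state $x$ in an open set $O\subset\mathbb R^n$, known input $u\in\mathbb R^m$ and measured output $y\in\mathbb R^p$. An *observer* is a system
$$
\dot\chi=F(\chi,y,u),\qquad \hat x=H(\chi,y,u),\qquad \chi\in\mathbb R^{n_\chi}, \tag{2}
$$
where $F$ and $H$ are continuous and solutions exist and are unique in forward time. The maps $F,H$ must be chosen before the input is known. The observer has *finite convergence time* (FCT) if, for some $t_c$,
$$
\hat x(t)=x(t),\qquad \forall t\ge t_c. \tag{3}
$$

Ortega, Bobtsov, Nikolaev, Schiffer and Dochain [1] achieve (3) with their generalized parameter estimation-based observer (GPEBO), for systems that can be transformed to state-affine form. For that class, observability suffices for the design [2]. The question addressed here is whether observability suffices when no special form is available.

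Say that an input *distinguishes* on an interval if any two solutions in $O$ with the same output on that interval coincide. The system is *uniformly observable* for $U\subset\mathbb R^m$ if every $C^1$ input with values in $U$ distinguishes on every interval of positive length. This property has been the starting point of observer design since [3,4]. The known designs add rank or triangularity conditions, use derivatives of the input, or need a transformation computed from the input [4–9]. Observers valid for every $L^\infty$ input are also the subject of a question of Jouan [10]. We know of no earlier result that provides an observer, even an asymptotic one, for all uniformly observable polynomial systems.

The contributions are the following.

- **(F1)** For tame systems, uniform observability is *necessary and sufficient* for the existence, on each compact set, of observers with arbitrarily short FCT. If (1) is affine in $u$, one observer serves all measurable inputs with values in a given compact convex set.
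- **(F2)** The dimension of the observer depends only on $n,m,p$. As a result, on $\mathbb R^n$ a single observer achieves FCT for all bounded trajectories.
- **(F3)** On compact sets, small measurement and model errors produce small estimation errors.
- **(F4)** If the system is not uniformly observable, it is enough that the input belong to a suitable class during *one interval*. The estimate stays exact afterwards.
- **(F5)** Observability over a fixed window, which suffices in the state-affine case, does not suffice in general.

Section 2 recalls GPEBO and explains the new idea. Section 3 states the results, Section 4 discusses them, Section 5 gives applications and Section 6 concludes. The proofs are in the appendices.

## 2 Review of GPEBO and Introduction to the New Design

### 2.1 What GPEBO obtains from the state-affine form

Suppose that $\dot x=\Lambda(u,y)x+B(u,y)$. GPEBO integrates a copy $\xi$ of this equation and a fundamental matrix $\Phi$ of $\Lambda$, so that $x=\xi+\Phi\theta$ with $\theta$ constant. A linear relation between $x$ and the measurements gives a regression for $\theta$, which is filtered into a matrix and a vector. Thus the whole record of $(u,y)$ is compressed into finitely many numbers without losing the state. Proposition 3 shows that such a compression is impossible in general.

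### 2.2 The new construction

We accept a loss, and show that it can be made *arbitrarily small without storing more numbers*.

The averages of $(u,y)$ over a short window allow a candidate state to be tested against one Euler step of (1). Wrong candidates may pass. However, the pairs (true state, accepted candidate) lie near a set of lower dimension. Apply this test at both ends of a much longer window, and require that the two candidates be joined by an Euler step. The pair must then move almost tangentially to that set. Uniform observability forbids tangency on any open piece of the set, so the dimension drops again. After $2n+1$ levels only the diagonal is left.

The accuracy is improved by changing the lengths of the windows, while their number stays fixed. Repeating the test in cycles that accumulate at a finite time gives FCT.

## 3 Main Results

### 3.1 Assumptions

Fix an o-minimal structure on the real field [11]. A map is *tame* if its restriction to every compact semialgebraic subset of its domain is definable in that structure. The reader may take the structure $\mathbb R_{\rm an,exp}$ [12]. Tame maps then include all real-analytic maps, saturations, dead zones and flat functions such as $e^{-1/x^2}$.

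**Assumption 1.** The maps $f,h$ are locally Lipschitz and tame on $O\times\mathbb R^m$.

**Assumption 2.** $U$ is compact, convex and semialgebraic. The *admissible* inputs form one of the following classes:

- **(M)** all measurable $U$-valued inputs, when $f$ and $h$ are affine in $u$;
- **(C)** all $U$-valued inputs with a given modulus of continuity $\omega$, for general $f$ and $h$.

To describe excitation, let $q\ge0$ and let $s$ be a locally Lipschitz tame vector field on $\mathbb R^q$. Let $E\subset\mathbb R^q\times U$ be a compact definable set with convex sections $E_w=\{u:(w,u)\in E\}$. An input is *exciting* on an interval if $u(t)\in E_{w(t)}$ almost everywhere on it, for some solution of $\dot w=s(w)$. The signal $w$ is not available to the observer.

**Assumption 3.** Every $C^1$ input that is exciting on an interval of positive length distinguishes on that interval.

For $q=0$ and $E=U$, this is exactly uniform observability. We also consider the perturbed system
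$$
\dot x=f(x,u)+v_x,\qquad y=h(x,u)+v_y,\qquad |v_x|,|v_y|\le\sigma\le1. \tag{4}
$$
Throughout, $K\subset O$ is a finite union of closed balls. Every compact subset of $O$ lies in such a set. We write
$$
R_K=\max_{x\in K}|x|,\qquad d=2n+q+1 .
$$

### 3.2 A test that uses a fixed number of averages

For $\zeta=(w,x,x')$, put $g(\zeta,u)=(s(w),f(x,u),f(x',u))$ and $D=\{\zeta:x=x'\}$. The *paratingent cone* $P_\zeta Z$ of a set $Z$ consists of all limits of $(a_k-b_k)/\lambda_k$, where $a_k,b_k\in Z$ tend to $\zeta$ and $\lambda_k\downarrow0$. Let $W$ be the projection of $E$ on $\mathbb R^q$, and define $Z_0=W\times K\times K$ and
$$
Z_j=\{\zeta\in Z_{j-1}:\ \exists u\in E_w,\ \ h(x,u)=h(x',u),\ \ g(\zeta,u)\in P_\zeta Z_{j-1}\}. \tag{5}
$$

**Lemma 1.** Under Assumptions 1 and 3, the sets $Z_j$ are compact and $Z_d\subset D$.

Given a time $t$ and lengths $\lambda_1,\dots,\lambda_d>0$, put $t_S=t-\sum_{j\in S}\lambda_j$ for $S\subset\{1,\dots,d\}$. For $S\ne\emptyset$ let
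$$
j(S)=\min S,\qquad S^+=S\setminus\{j(S)\},\qquad I_S=[t_S,t_{S^+}].
$$
The window $I_S$ has length $\lambda_{j(S)}$. Fix a continuous weight $k_S\ge0$ that vanishes outside $I_S$, has integral one, and satisfies $\int_{I_S}|k_S-1/\lambda_{j(S)}|\le\lambda_{j(S)}$. The *data* are the $2^d-1$ averages
$$
\bar u_S=\int k_Su,\qquad \bar y_S=\int k_Sy .
$$
Given tolerances $\mu_1,\dots,\mu_d>0$, define for $z\in K$
$$
V(z)=\min_{\substack{(z_S)\in K^{2^d}\\ z_\emptyset=z}}\ \max_{S\neq\emptyset}\ \frac1{\mu_{j(S)}}\max\left\{\Big|\frac{z_{S^+}-z_S}{\lambda_{j(S)}}-f(z_{S^+},\bar u_S)\Big|,\ \big|h(z_{S^+},\bar u_S)-\bar y_S\big|\right\}. \tag{6}
$$
Finally, let $\pi(z)=\min\{1,\max\{0,\,2+\min_KV-V(z)\}\}$ and
$$
\xi=\frac{\int_Kz\,\pi(z)\,dz}{\int_K\pi(z)\,dz},\qquad \varrho=\max_{z\in K}\pi(z)|z-\xi|. \tag{7}
$$
The denominator is positive because $\pi$ is continuous and equals one at a minimizer of $V$. Hence $\xi$ and $\varrho$ are continuous functions of arbitrary data, with $|\xi|\le R_K$ and $\varrho\le2R_K$.

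**Lemma 2.** Let Assumptions 1–3 hold. For all $\delta,\bar\lambda>0$ there are lengths with $\sum_j\lambda_j\le\bar\lambda$, tolerances $\mu_j$ and a number $\bar\sigma>0$ with the following properties. For every admissible input and every solution of (4) with $\sigma\le\bar\sigma$ that stays in $K$ on $[t-\sum_j\lambda_j,t]$:

1. $|x(t)-\xi|\le\varrho$;
2. if the input is exciting on that interval, then $|x(t)-\xi|\le\delta$ and $\varrho\le2\delta$.

### 3.3 An observer with FCT

Let $\mathrm{sat}_c$ be the projection on the closed ball of radius $c$, with $\mathrm{sat}_\infty=\mathrm{id}$. Let $\psi(v)=(|v|^{-1/2}+|v|)v$, with $\psi(0)=0$. Let $\bar f$ be $f$ multiplied by a smooth cutoff in $x$ that has compact support in $O$ and equals one on $K$. For $u\in U$, the map $\bar f$ is bounded by some $M\ge1$ and is $L$-Lipschitz in $x$ on $\mathbb R^n$. Put
$$
R=3R_K+8M+1+\max_{K\times U}|(u,h(x,u))| .
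$$
Fix a period $T>0$ and a number $0<\ell\le\min\{1,T/2\}$ with $L\ell e^{L\ell}\le1/16$. For $i\ge0$ define
$$
\ell_i=2^{-i}\ell,\qquad \kappa_i=16M\ell\,4^{-i},\qquad \delta_i=\kappa_i/48 .
$$

The observer has a timer $\tau$, and all functions of $\tau$ below are $T$-periodic. *Cycle* $i$ is the interval $[T-2\ell_i,T-\ell_i]$. It is split into three equal stages: reset, measurement and correction. Let $\beta_i^r$ and $\beta_i^c$ be the symmetric triangular pulses of unit integral that fill the first and third stages.

Apply Lemma 2 with $\delta=\delta_i$ and $\bar\lambda=\min\{\ell_i/3,\delta_i/M\}$, taking for $t$ the end of the second stage. This gives weights $k_{i,S}(\tau)$, maps $\xi_i,\varrho_i$ and a number $\bar\sigma_i$. Choose $\alpha_i>0$ so that $\alpha_iR\le\ell_i^4$ and $\alpha_ik_{i,S}\le\ell_i$ for all $S$. Set
$$
\gamma_0=\gamma_1=3,\quad \gamma_i=2\ell_{i-1}^2\ \ (i\ge2),\qquad c_0=\infty,\quad c_i=\kappa_i\ \ (i\ge1).
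$$
The observer, with registers $\eta_S\in\mathbb R^{m+p}$ for $S\ne\emptyset$ and $\eta_\emptyset\in\mathbb R^n$, is
$$
\begin{aligned}
\dot\tau&=1,\\
\dot\eta_S&=\sum_i\big[-\gamma_i\beta^r_i(\tau)\psi(\eta_S)+\alpha_ik_{i,S}(\tau)\,\mathrm{col}(u,y)\big],\qquad S\ne\emptyset,\\
\dot\eta_\emptyset&=\sum_i\big[-\gamma_i\beta^r_i(\tau)\psi(\eta_\emptyset)+\alpha_ik_{i,\{1\}}(\tau)\,\hat x\big],\\
\dot{\hat x}&=\bar f(\hat x,u)+\sum_i\beta_i^c(\tau)\,\mathrm{sat}_{c_i}(\Delta_i).
\end{aligned}\tag{8}
$$
Here
$$
\Delta_i=(\mathrm{id}-\mathrm{sat}_{\varrho_i+\delta_i})\,(\xi_i-\eta_\emptyset/\alpha_i), \tag{9}
$$
where $\xi_i$ and $\varrho_i$ are evaluated at the data $(\eta_S/\alpha_i)_{S\ne\emptyset}$.

**Proposition 1.** Under Assumptions 1–3, system (8) is an observer of the form (2), of dimension
$$
n_\chi=2n+1+(m+p)\,(2^{2n+q+1}-1).
$$
For every initial condition of the observer and every admissible input, the following hold for as long as $x$ stays in $K$.

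1. The signals $\hat x$ and $\eta$ are bounded.
2. If the input is exciting on $[t_0,t_0+2T]$ for some $t_0\ge0$, then $\hat x(t)=x(t)$ for all $t\ge t_0+2T$.
3. For each $\varepsilon>0$ there is $\sigma>0$, independent of the input and the initial conditions, with the following property. If the plant is (4) and the input is exciting on every interval of length $T$, then $|\hat x(t)-x(t)|\le\varepsilon$ for all $t\ge2T$.

### 3.4 A necessary and sufficient condition

**Proposition 2.** Let Assumption 1 hold.

1. Let $U$ be compact, convex and semialgebraic. The following statements are equivalent.
   - (a) System (1) is uniformly observable for $U$.
   - (b) For every compact $K\subset O$, every $t_c>0$ and every class of inputs as in Assumption 2, there is an observer that satisfies (3) for all initial conditions and all inputs of the class, for as long as $x$ stays in $K$.

   In (b) one can take $n_\chi=2n+1+(m+p)(2^{2n+1}-1)$.
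2. Let $O=\mathbb R^n$ and let (1) be uniformly observable for $U=\mathbb R^m$. Then a *single* observer of that dimension has FCT, from all initial conditions, whenever $x$ and $u$ are bounded and $u$ is Lipschitz. If $f$ and $h$ are affine in $u$, measurability of $u$ suffices. The time $t_c$ depends on the bounds and on the initial value of the timer.

### 3.5 Observability over a window is not sufficient

Assumption 3 concerns every interval, however short. This requirement cannot be dropped. Consider
$$
\dot x_1=u_1+u_2x_1x_2,\qquad \dot x_2=0,\qquad \dot x_3=u_3x_1,\qquad y=x_3 . \tag{10}
$$
For a continuous function $v:[2,3]\to[0.9,1]$, let $u_v$ take the values
$$
(0,0,1),\qquad(0,-1,0),\qquad(v(t),1,0),\qquad(0,0,1)
$$
on $[0,1)$, $[1,2)$, $[2,3)$, $[3,4)$ respectively, and let $u_v=0$ afterwards. All trajectories are bounded.

**Proposition 3.** Every input $u_v$ distinguishes on $[0,4]$. Nevertheless, for every observer (2), of any dimension, and every $\chi(0)$, there are $v$ and $x(0)$ with $|x(0)|\le1$ such that $\hat x-x$ does not tend to zero.

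## 4 Discussion

**D1.** The closest earlier results rely on triangular forms. The high-gain observer of [4] treats single-output uniformly observable systems for which $(h,L_fh,\dots,L_f^{n-1}h)$ is a diffeomorphism. Without that condition, [6] obtains a triangular form with continuous nonlinearities, which is in general only partial and requires further hypotheses. Observers for non-Lipschitz triangular forms are given in [7]. The phase-variable designs of [5] use derivatives of the input. Proposition 2 needs none of these ingredients and allows any number of outputs.

**D2.** The existence theorems for nonautonomous Luenberger observers [8] and for parameter estimation-based observers [9] give transformations that depend on the input signal. For inputs not known in advance, these transformations have to be computed online from a partial differential equation. Moving-horizon observers [13] store a function of time. In (8), the whole memory consists of $n_\chi$ numbers.

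**D3.** Several ingredients are borrowed. Recursion (5) is a paratingent version of the zero dynamics and viability kernel algorithms [14,15]. Stratification arguments of the kind used in Lemma 1 appear in Sussmann's work on universal inputs [16], and in the passage from analytic to measurable inputs by Gauthier and Kupka [5]. Bounding the number of experiments by a dimension count is in the spirit of [17]. The function $\psi$ is a standard device for fixed-time convergence [18]. The new steps are Lemma 2, which turns the dimension count into a finite test valid for all admissible inputs, and its exact realization (8).

**D4.** Assumption 3 reaches well beyond uniformly observable systems. Let (1) be analytic and complete, and let $u^*$ be analytic near $[0,1]$ and distinguish on $[0,1]$. By analytic continuation it distinguishes on every subinterval. Assumption 3 then holds with $q=1$, $s=1$ and $E$ the graph of $u^*$ over $[0,1]$. Applying this probing signal once, at a time unknown to the observer, gives FCT. On the existence of such signals for observable analytic systems, see [16]. Unknown parameters can be included as constant states, and may enter nonlinearly.

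**D5.** Continuity of the observer cannot be improved to Lipschitz continuity. For $\dot x=0$, $y=x^3$, locally Lipschitz $F$ and $H$ would make $\hat x(t_c)$ a locally Lipschitz function of the constant $y$. But (3) requires $\hat x(t_c)=y^{1/3}$.

**D6.** The results are existence theorems. The dimension is exponential in $n$, problem (6) is nonconvex, and the admissible noise may be very small. Tameness is used only in Lemma 1, so Proposition 1 holds for any locally Lipschitz system for which (5) reaches $D$ in finitely many steps, with $d$ replaced by that number.

## 5 Applications

### 5.1 An academic example

Let $\varphi(r)=re^{-1/r^2}$, with $\varphi(0)=0$, and consider
$$
\dot x_1=u\,\varphi(x_3),\qquad \dot x_2=(1-u)\,x_3^3,\qquad \dot x_3=a(x)+u\,b(x),\qquad y=(x_1,x_2).
$$
Here $a$ and $b$ are arbitrary locally Lipschitz functions that are tame in $\mathbb R_{\rm an,exp}$.

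Suppose that two solutions have the same output under a $C^1$ input. Then
$$
u\,[\varphi(x_3)-\varphi(x_3')]=0,\qquad (1-u)\,[x_3^3-x_3'^3]=0 .
$$
Both $\varphi$ and the cube are injective, so $x_3=x_3'$. The system is uniformly observable, and Proposition 2 gives one FCT observer for all bounded measurable inputs and bounded trajectories.

For $a=b=0$ and $u\equiv1$, the state is not even a Hölder function of the output near $x_3=0$. No design that guarantees a Lipschitz or Hölder noise gain can therefore cover this system.

### 5.2 Chemical-biological reactors

The reaction systems of [1] have the form
$$
\dot y=-uy+G_y\,r(y,z)+b_y,\qquad \dot z=-uz+G_z\,r(y,z)+b_z .
$$
The concentrations $y$ are measured and $z$ are not. The dilution rate $u$ and the feeds $b_y,b_z$ are the inputs, and $G_y$ has full column rank. In [1], FCT is obtained when $r$ is linear in $z$.

Suppose instead that $r$ is locally Lipschitz and tame on the open positive orthant, and that $r(y,\cdot)$ is injective. Equal outputs give $r(y,z)=r(y,z')$, hence $z=z'$. Proposition 2 then gives FCT observers on each compact subset of the orthant, for all measurable dilution rates and feeds in a given box. This includes batch operation.

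An example is the two-stage digester of [1] with Contois kinetics $r_i=\nu_iy_iz_i/(K_iz_i+y_i)$, where $\nu_i,K_i>0$. Each $r_i$ is strictly increasing in $z_i$.

## 6 Concluding Remarks

For tame systems, observability for every input is all that is needed to recover the state exactly, in arbitrarily short time, with a finite-dimensional observer. The state-affine form remains essential for another feature of GPEBO, namely its ability to combine information separated by periods in which the state cannot be seen.

Three questions are left open. The first is whether Proposition 2 holds for all $C^\infty$ systems. The second is the case of measurable inputs that enter non-affinely. The third is whether the dimension can be made polynomial in $n$.

## References

1. R. Ortega, A. Bobtsov, N. Nikolaev, J. Schiffer, D. Dochain. Generalized parameter estimation-based observers: application to power systems and chemical-biological reactors. *Automatica* 129, 2021. arXiv:2003.10952.
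2. L. Wang, R. Ortega, A. Bobtsov. Observability is sufficient for the design of globally exponentially convergent state observers for state-affine nonlinear systems. arXiv:2108.09406.
3. J.-P. Gauthier, G. Bornard. Observability for any $u(t)$ of a class of nonlinear systems. *IEEE Trans. Automat. Control* 26, 1981.
4. J.-P. Gauthier, H. Hammouri, S. Othman. A simple observer for nonlinear systems: applications to bioreactors. *IEEE Trans. Automat. Control* 37, 1992.
5. J.-P. Gauthier, I. Kupka. *Deterministic Observation Theory and Applications*. Cambridge University Press, 2001.
6. P. Bernard, L. Praly, V. Andrieu, H. Hammouri. On the triangular canonical form for uniformly observable controlled systems. *Automatica* 85, 2017. arXiv:1711.10237.
7. P. Bernard, L. Praly, V. Andrieu. Observers for a non-Lipschitz triangular form. *Automatica* 82, 2017. arXiv:1711.09727.
8. P. Bernard, V. Andrieu. Luenberger observers for nonautonomous nonlinear systems. *IEEE Trans. Automat. Control* 64, 2019.
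9. B. Yi, L. Fang, R. Ortega. On the solvability of parameter estimation-based observers for nonlinear systems. arXiv:2603.09076, 2026.
10. P. Jouan. Problem 7.3 in V. Blondel, A. Megretski (eds.), *Unsolved Problems in Mathematical Systems and Control Theory*. Princeton University Press, 2004.
11. L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.
12. L. van den Dries, A. Macintyre, D. Marker. The elementary theory of restricted analytic fields with exponentiation. *Ann. of Math.* 140, 1994.
13. H. Michalska, D. Mayne. Moving horizon observers and observer-based control. *IEEE Trans. Automat. Control* 40, 1995.
14. A. Isidori. *Nonlinear Control Systems*, 3rd ed. Springer, 1995.
15. J.-P. Aubin. *Viability Theory*. Birkhäuser, 1991.
16. H. Sussmann. Single-input observability of continuous-time systems. *Math. Systems Theory* 12, 1979.
17. E. Sontag. For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. *J. Nonlinear Sci.* 12, 2002.
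18. A. Polyakov. Nonlinear feedback design for fixed-time stabilization of linear control systems. *IEEE Trans. Automat. Control* 57, 2012.
19. P. Hartman. *Ordinary Differential Equations*. Wiley, 1964.

## Appendix A. Proofs of Lemmas 1 and 2

We use the following facts from [11].

- **(T1)** A set described by a first-order formula in definable sets is definable.
- **(T2)** A definable family of nonempty sets has a definable selection.
- **(T3)** Let $Y\subset X$ be definable, and let a definable map on $Y$ be given. Then $X$ has a finite partition into definable embedded $C^1$ submanifolds, called cells, such that $Y$ is a union of cells and the map is $C^1$ on each of those.
- **(T4)** The dimension of a definable set is the largest dimension of a cell in any such partition. The dimension of a finite union is the largest of the dimensions. For a nonempty definable set $C$, $\dim(\overline C\setminus C)<\dim C$.

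### Proof of Lemma 1

For compact $Z$, a diagonal argument shows that $\{(\zeta,v):v\in P_\zeta Z\}$ is closed. Since $E$ is compact, each $Z_j$ is compact. By (T1), each is definable.

Suppose that $Z_{j-1}\setminus D$ is nonempty, of dimension $r$. We claim that $\dim(Z_j\setminus D)<r$, where the empty set has dimension $-1$.

Assume not. By (T2), choose a definable map $\zeta\mapsto u(\zeta)$ on $Z_j$ that satisfies the conditions in (5). Apply (T3) to $X=Z_{j-1}\setminus D$, $Y=Z_j\setminus D$ and this map. Some cell $C\subset Y$ has dimension $r$. By (T4), the closures of the other cells meet $C$ in a set of dimension less than $r$. Since $D$ is closed, $C$ has a point near which $Z_{j-1}$ coincides with $C$.

Near that point, $P_\zeta Z_{j-1}$ is the tangent space of the $C^1$ manifold $C$. Hence $g(\zeta,u(\zeta))$ is a continuous vector field tangent to $C$. By Peano's theorem it has an integral curve $\zeta(t)=(w(t),x(t),x'(t))$ in $C$, which is constant if $r=0$.

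The input $u(\zeta(t))$ is $C^1$ and exciting. Under this input, $x$ and $x'$ are distinct solutions with the same output. This contradicts Assumption 3 and proves the claim.

Since $\dim Z_0\le2n+q=d-1$, the set $Z_d\setminus D$ is empty. ∎

### Proof of Lemma 2

*Step 1: averaging.* Consider a window $[t_1,t_2]$ of length $\lambda$, a weight as in Section 3.2, and the averages $\bar u,\bar y$. Note that $\bar u\in U$. There is a function $\varpi$, with $\varpi(\lambda)\to0$ as $\lambda\to0$, such that for all admissible inputs and all solutions of (4) in $K$,
$$
\Big|\frac{x(t_2)-x(t_1)}\lambda-f(x(t_2),\bar u)\Big|\le\varpi(\lambda)+\sigma,\qquad |\bar y-h(x(t_2),\bar u)|\le\varpi(\lambda)+\sigma. \tag{11}
$$
Indeed, replacing $x(\cdot)$ by $x(t_2)$ inside $f$ and $h$ costs $O(\lambda)$. So does replacing the uniform average by the weighted one. In case (M), averaging then commutes with $f(x(t_2),\cdot)$ and $h(x(t_2),\cdot)$. In case (C), we have $|u-\bar u|\le\omega(\lambda)$ on the window.

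After enlarging $\varpi$, exciting inputs also satisfy
$$
\Big|\frac{w(t_2)-w(t_1)}\lambda-s(w(t_2))\Big|\le\varpi(\lambda),\qquad \operatorname{dist}\big((w(t_2),\bar u),E\big)\le\varpi(\lambda). \tag{12}
$$
The first bound holds because $w$ stays in the compact set $W$. For the second, take any sequence of windows with $\lambda\to0$ and $w(t_2)\to w^*$. By compactness of $E$, the values of $u$ eventually lie almost everywhere in any given neighbourhood $\{\operatorname{dist}(\cdot,E_{w^*})\le\epsilon\}$. This neighbourhood is convex, so it contains $\bar u$. The distance in (12) therefore tends to zero along every such sequence, and hence uniformly.

*Step 2: one level.* We claim that for each $j\in\{1,\dots,d\}$ and $r>0$ there is $\epsilon>0$ with the following property. Suppose that $0<\lambda\le\epsilon$ and $\bar u\in U$. Suppose that $\zeta=(w,x,x')$ and $\zeta^-$ belong to $Z_0$ and are both within $\epsilon\lambda$ of $Z_{j-1}$, and that
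$$
\operatorname{dist}((w,\bar u),E)\le\epsilon,\qquad |h(x,\bar u)-h(x',\bar u)|\le\epsilon,\qquad \Big|\frac{\zeta-\zeta^-}\lambda-g(\zeta,\bar u)\Big|\le\epsilon. \tag{13}
$$
Then $\zeta$ is within $r$ of $Z_j$.

Otherwise there are counterexamples with $\epsilon_k\to0$. Along a subsequence, $\zeta_k\to\zeta\in Z_{j-1}$ and $\bar u_k\to u\in E_w$, with $h(x,u)=h(x',u)$. Let $a_k,b_k\in Z_{j-1}$ be nearest points to $\zeta_k,\zeta_k^-$. Both tend to $\zeta$, and $(a_k-b_k)/\lambda_k\to g(\zeta,u)$. Thus $\zeta\in Z_j$, which contradicts the choice of the $\zeta_k$.

*Step 3: choice of the parameters.* Put $r_d=\delta/2$. For $j=d,d-1,\dots,1$, proceed as follows:

- let $\epsilon_j$ be given by Step 2 for $r=r_j$, and put $\mu_j=\epsilon_j/5$;
- choose $\lambda_j\le\min\{\epsilon_j,\bar\lambda/d\}$ with $\varpi(\lambda_j)\le\mu_j/2$;
- put $r_{j-1}=\epsilon_j\lambda_j$.

Finally let $\bar\sigma=\min\{1,\mu_1/2,\dots,\mu_d/2\}$.

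*Step 4: the true state is accepted.* By (11), the choice $z_S=x(t_S)$ in (6) gives $V(x(t))\le1$. Hence $\pi(x(t))=1$, which proves statement 1. Moreover, $\pi(z)>0$ implies $V(z)<3$.

*Step 5: accepted states are accurate.* Let the input be exciting and let $V(z)<3$. Take a minimizer $(z_S)$ in (6) and put $\zeta_S=(w(t_S),x(t_S),z_S)\in Z_0$. With the convention $\min\emptyset=d+1$, we prove by induction on $j$ that
$$
\operatorname{dist}(\zeta_S,Z_j)\le r_j\qquad\text{whenever }\min S>j. \tag{14}
$$
This is trivial for $j=0$.

Let $j\ge1$, $\min S>j$ and $S'=S\cup\{j\}$. Then $I_{S'}=[t_{S'},t_S]$ has length $\lambda_j$. By induction, both $\zeta_S$ and $\zeta_{S'}$ are within $r_{j-1}=\epsilon_j\lambda_j$ of $Z_{j-1}$. Take $\zeta=\zeta_S$, $\zeta^-=\zeta_{S'}$, $\lambda=\lambda_j$ and $\bar u=\bar u_{S'}$. By (6), (11) and (12), the three quantities in (13) are at most $\mu_j$, $4\mu_j$ and $5\mu_j$ respectively. Step 2 gives (14).

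For $S=\emptyset$ and $j=d$, Lemma 1 yields $\operatorname{dist}(\zeta_\emptyset,D)\le\delta/2$. Hence $|z-x(t)|\le\delta$. So $\pi$ vanishes outside the ball of radius $\delta$ about $x(t)$, and statement 2 follows from (7). ∎

## Appendix B. Proof of Proposition 1

*Step 1: well-posedness.* The pulses and weights are continuous, and each $\Delta_i$ is continuous in $\eta$. So continuity of (8) has to be checked only at the ends of the periods, where the cycles accumulate. The pulses have height $6/\ell_i$. The quantities $\gamma_i/\ell_i$, $c_i/\ell_i$ and $\alpha_i\max k_{i,S}$ all tend to zero. Hence the sums in (8) tend to zero there, locally uniformly in the other variables.

In a reset stage, each register obeys
$$
\tfrac{d}{dt}|\eta_S|=-\gamma_i\beta^r_i\,\big(|\eta_S|^{1/2}+|\eta_S|^2\big) \tag{15}
$$
and keeps its direction, so its forward solution is unique. In a measurement stage the registers are integrators. In a correction stage they are constant. In all stages, $\hat x$ obeys a Lipschitz equation with a known forcing term.

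Resets do not increase $|\eta_S|$, and the sums $\sum_i\alpha_i$ and $\sum_{i\ge1}c_i$ are finite. Therefore the solution has a limit at the end of each period. It exists and is unique for all future times, for any locally bounded $(u,y)$.

*Step 2: the registers.* Consider a complete period and any plant (4) with $x\in K$. Let $t_i$ be the end of the measurement stage of cycle $i$. We have
$$
\int_0^b\frac{d\rho}{\rho^{1/2}+\rho^2}\le\min\{3,2\sqrt b\}.
$$
By (15), the resets of cycles 0 and 1 bring all registers to zero, whatever their values.

Whenever the reset of cycle $i$ succeeds, $(\eta_S/\alpha_i)_{S\neq\emptyset}$ at time $t_i$ are the data of Lemma 2. In addition, $\check x_i=\eta_\emptyset(t_i)/\alpha_i$ is an average of $\hat x$ over a window of length at most $\delta_i/M$ ending at $t_i$. Since $|\dot{\hat x}|\le M$ on that window,
$$
|\check x_i-\hat x(t_i)|\le\delta_i. \tag{16}
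$$
By (9), $\check x_0+\Delta_0$ is within $\varrho_0+\delta_0$ of $\xi_0$. So from the end of cycle 0 to the end of the period,
$$
|\hat x|\le3R_K+2\delta_0+2M\ell+\sum_{i\ge1}c_i=3R_K+8M\ell\le R .
$$
By induction, after each cycle $i\ge1$ every register has norm at most $\alpha_iR\le\ell_i^4$. The next reset succeeds because $\gamma_{i+1}=2\ell_i^2$. Thus all resets succeed. At the start of each later period $|\hat x|\le R$, so the same estimates give statement 1.

*Step 3: one cycle.* Let $e=\hat x-x$ and $e_i=e(t_i)$. Suppose that $\sigma\le\min\{\bar\sigma_i,\delta_i/2\}$. By Lemma 2(1) and (16), $|\xi_i-\check x_i|\le\varrho_i+|e_i|+\delta_i$. Hence, for every admissible input,
$$
|\Delta_i|\le|e_i|. \tag{17}
$$
If the input is exciting during the period, Lemma 2(2) gives
$$
|e_i+\Delta_i|\le|\hat x(t_i)-\check x_i|+|\xi_i-x(t_i)|+\varrho_i+\delta_i\le5\delta_i. \tag{18}
$$
Between $t_i$ and $t_{i+1}$, which are at most $\ell$ apart, the correction term adds exactly $\mathrm{sat}_{c_i}(\Delta_i)$ to $\hat x$.

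Assume the input is exciting. For $i=0$ there is no saturation, and $\delta_0=M\ell/3$. Therefore
$$
|e_1|\le5\delta_0+2M\ell+\sigma\ell\le4M\ell=\kappa_1 .
$$
Now let $i\ge1$ and $|e_i|\le\kappa_i$. By (17) the saturation is inactive. Gronwall's inequality gives $|e|\le e^{L\ell}(2|e_i|+\sigma\ell)$ on $[t_i,t_{i+1}]$. Using (18) and $L\ell e^{L\ell}\le1/16$, we obtain
$$
|e_{i+1}|\le5\delta_i+\tfrac1{16}\big(2|e_i|+\sigma\ell\big)+\sigma\ell\le\tfrac18\kappa_i+6\delta_i=\kappa_{i+1}. \tag{19}
$$

*Step 4: FCT.* Let $\sigma=0$. The interval $[t_0,t_0+2T]$ contains a complete period. In that period, Step 3 gives $|e_i|\le\kappa_i$ for all $i\ge1$. By continuity, $e=0$ at its end.

From then on, the input need only be admissible. By (17), $e_i=0$ implies $\Delta_i=0$. Also $\bar f=f$ on $K\times U$. By induction over cycles and periods, $e$ remains zero. This proves statement 2.

*Step 5: robustness.* Fix $N\ge1$ and let $\sigma\le\min_{i\le N}\{\bar\sigma_i,\delta_i/2\}$. Below, $C$ denotes constants independent of $N$, the input and the initial conditions.

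In any complete period, Step 3 gives $|e_N|\le\kappa_N$. The remaining corrections of that period have total size at most $\sum_{i\ge N}\kappa_i$. Since $\sigma\le\delta_N$, Gronwall's inequality gives $|e|\le C4^{-N}$ at the end of the period.

Consider the following period. By (17), each of the corrections $0,\dots,N$ at most doubles the bound on $|e|$. The later corrections have total size at most $\kappa_N$. The drift contributes a factor $e^{LT}$, and the disturbance a term $\sigma T$. Hence $|e|\le C2^{-N}$ throughout that period.

Every $t\ge2T$ lies in a period that follows a complete one. Taking $N$ large proves statement 3. ∎

## Appendix C. Proof of Proposition 2

*Statement 1.* If (a) holds, enlarge $K$ to a finite union of closed balls in $O$. Apply Proposition 1 with $q=0$, $E=U$ and $T=t_c/2$. Every admissible input is exciting, so (b) holds.

Conversely, assume (b). Let two solutions have the same $C^1$ input and the same output on a compact interval, which we shift to $[0,t_c]$. They lie in a compact subset of $O$, and the input belongs to a class (C). The observer given by (b), started from a fixed initial condition, produces the same estimate for both. So the solutions agree at $t_c$. By backward uniqueness for (1), they coincide.

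*Statement 2.* Take $T=1$. For each integer $\nu\ge1$, use on $\tau\in[\nu,\nu+1]$ the pulses, weights and gains designed for the balls $K$ and $U$ of radius $\nu$. Use class (M) in the affine case, and class (C) with $\omega(\lambda)=\nu\lambda$ otherwise. For $\tau\le1$, set the sums in (8) to zero. Replace $\bar f$ by
$$
f(\mathrm{sat}_{1+|\tau|}(\hat x),u).
$$
On period $\nu$, this map equals $f$ on $K\times U$. For $u\in U$ it is bounded, and Lipschitz in $\hat x$, uniformly in $\tau$. Appendix B uses nothing else about $\bar f$.

The dimension is the same for all $\nu$. The sums in (8) vanish at integer values of $\tau$, so the resulting vector field is continuous. Solutions exist and are unique by Step 1 of Appendix B.

Consider a complete period whose index $\nu$ exceeds the bounds on $|x|$, on $|u|$ and, in the non-affine case, on the Lipschitz constant of $u$. Steps 2–4 apply to this period, whatever the state of the observer at its start, and to all later periods. So $\hat x=x$ from its end onwards. ∎

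## Appendix D. Proof of Proposition 3

Integrating (10) gives
$$
x_1(3)=x_1(0)+A_v(x_2),\qquad A_v(a)=\int_2^3e^{a(3-t)}v(t)\,dt .
$$
The output on $[0,1]$ determines $x_3(0)$ and $x_1(0)$. On $[3,4]$ it determines $x_1(3)$. Since $A_v$ is strictly increasing, $x_2$ is determined as well. So $u_v$ distinguishes on $[0,4]$.

Now fix an observer and $\chi(0)$. For $x(0)=(0,a,0)$ we have $y=0$ on $[0,3]$, so $\chi(3)$ depends only on $v$. This dependence is continuous in the uniform norm, because $F$ is continuous and forward solutions are unique [19, Ch. II].

The polynomials $P$ of degree at most $n_\chi$ with $\max_{[2,3]}|P|=0.05$ form an $n_\chi$-dimensional sphere, symmetric about the origin. By the Borsuk–Ulam theorem, there is such a $P$ for which $v_+=0.95+P$ and $v_-=0.95-P$ give the same $\chi(3)$.

The function $A_{v_+}-A_{v_-}=2A_P$ is entire. It is not identically zero, since otherwise all moments of $P$ would vanish. Moreover,
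$$
A_{v_-}(-1)\le1-e^{-1}<0.9\le A_{v_+}(0)\le1<0.9\,(e-1)\le A_{v_-}(1).
$$
Choose $a$ near zero with $A_P(a)\ne0$. By the intermediate value theorem, there is $a'\in(-1,1)$ with $A_{v_-}(a')=A_{v_+}(a)$, and necessarily $a'\neq a$.

Compare the experiment with input $u_{v_+}$ and $x(0)=(0,a,0)$ to the one with input $u_{v_-}$ and $x(0)=(0,a',0)$. For $t\ge3$ they have the same input, the same output and the same observer state, and hence the same estimate. Their components $x_2$ differ by the nonzero constant $a-a'$. The estimation error therefore fails to tend to zero in at least one of them. ∎
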